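\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{a_{\rm cri}}
\newcommand{\tc}{t_{\rm cri}}
\newcommand{\Ipre}{\mathcal{I}^{\rm pre}}
\newcommand{\Ipost}{\mathcal{I}^{\rm post}}
\newcommand{\Fpre}{\mathcal{F}^{\rm pre}}
\newcommand{\ZG}{Z_N^{\rm Gin}}

\begin{document}

\title[Free energy of a conditional GinUE via comparison]{Free energy expansions of a conditional GinUE \\ via a comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the complex Ginibre ensemble of size $N$ with a point charge of strength $cN$ inserted at $a$. Byun, Seo and Yang expanded its free energy through the constant term, both when the droplet is doubly connected and when it is simply connected. We give an elementary proof of their theorem for every real $c>0$. It uses neither Riemann--Hilbert analysis nor any asymptotic formula for orthogonal polynomials. At finite $N$, a logarithmic derivative of the partition function satisfies the $\sigma$-form of Painlev\'e V. We show that this function is convex, and that for convex functions the equation obeys a comparison principle. The expansion then follows from a first-order differential inequality in one regime and from two explicit barriers in the other. In both regimes the error term is improved.
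\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

Let $c>0$, $a\in\C$ and $dA=d^2z/\pi$. The subject of this paper is the partition function
\begin{equation}\label{ZN}
Z_N(a,c):=\int_{\C^N}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^N e^{-NQ(z_j)}\,dA(z_j),\qquad Q(z):=|z|^2-2c\log|z-a|.
\end{equation}
It depends on $a$ only through $|a|$, so we take $a\ge0$ unless stated otherwise. Setting $c=0$ gives the partition function $\ZG$ of the complex Ginibre ensemble (GinUE). The ratio $Z_N(a,c)/\ZG$ is the moment of order $2cN$ of the modulus of the GinUE characteristic polynomial at $a$. We do not assume that $cN$ is an integer.

\subsection{Free energy expansion; earlier proofs}

The equilibrium measure $\sigma_Q$ is the probability measure that minimises
\[
I_Q[\mu]:=\iint\log\frac1{|z-z'|}\,d\mu(z)\,d\mu(z')+\int Q\,d\mu ,
\]
and its support $S$ is the droplet. For general potentials, $\log Z_N$ was expanded to order $N$ by Lebl\'e and Serfaty \cite{LS17}. The next two terms are predicted to involve the Euler characteristic of $S$ \cite{JMP94} and a regularised determinant of the Laplacian \cite{ZW06}. Radial potentials were treated in \cite{BKS23,ACC23}. Byun, Seo and Yang \cite[Theorem 2.2]{BSY25} verified the predictions for the non-radial model \eqref{ZN}. We know of three routes to their result.
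\begin{itemize}
\item The original proof expresses $\partial_a\log Z_N$ through a planar orthogonal polynomial. It then carries the Riemann--Hilbert analysis of \cite{BBLM15} beyond the leading order.
\item Byun, Yang and Yoo \cite{BYY26} replace the Riemann--Hilbert step by the foliation flow of Hedenmalm and Wennman \cite{HW21}. Their theorem also covers the elliptic Ginibre ensemble.
\item If $cN$ is an integer, a duality \cite{NK02,DS22} turns $Z_N$ into a gap probability of the Laguerre unitary ensemble (LUE). As pointed out in \cite{BSY25}, one can then apply the Hankel determinant asymptotics of \cite{CG21}, which again come from Riemann--Hilbert analysis.
\end{itemize}
Each route needs subleading asymptotics of orthogonal polynomials. The proof given here replaces that input by one exact differential equation, derived in full below, and the second derivative test.

\subsection{Phase transition}

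Put
\[
\ac:=\sqrt{c+1}-\sqrt c,\qquad \tc:=\ac^2 .
\]
By \cite[Section 2]{BBLM15}, $d\sigma_Q=\mathbf 1_S\,dA$, and the Euler characteristic $\chi$ of $S$ is as follows.
\begin{itemize}
\item \textbf{Post-critical regime}, $a<\ac$. The droplet is doubly connected and $\chi=0$.
\item \textbf{Pre-critical regime}, $a>\ac$. The droplet is simply connected and $\chi=1$. The formulas in this regime involve the unique root $q$ of
\begin{equation}\label{q}
q^6-\frac{a^2+4c+2}{2a^2}\,q^4+\frac1{2a^4}=0,\qquad 0<q<\min(1,1/a).
\end{equation}
\end{itemize}
Nothing else about the droplet will be used.

\section{Main results}

The first two statements are \cite[Proposition 2.1 and Theorem 2.2]{BSY25}, and we prove both. For us the value of the energy is a by-product of the expansion.

\begin{prop}[\textbf{The energy}]\label{Prop_energy}
If $a<\ac$, then $I_Q[\sigma_Q]$ equals
\[
\Ipost(a,c):=\frac34+\frac{3c}2+\frac{c^2}2\log c-\frac{(c+1)^2}2\log(c+1)-ca^2 .
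\]
If $a>\ac$, then it equals
\begin{align*}
\Ipre(a,c)&:=\frac38+\frac{a^2}8+\frac3{8a^2q^4}-\frac5{8q^2}+\Big(\frac34+\frac{a^2}8\Big)a^2q^2-\frac{3a^4q^4}8\\
&\quad+\log(2aq)+2c\log(2aq^2)+\log\frac{(1+a^2q^2-2a^2q^4)^{c^2}}{(1+a^2q^2)^{(c+1)^2}} .
\end{align*}
\end{prop}

Below, $B_k$ are the Bernoulli numbers and $\zeta$ is the Riemann zeta function.

\begin{thm}[\textbf{Free energy expansion}]\label{Thm_main}
Fix $c>0$ and $a\ge0$ with $a\neq\ac$. As $N\to\infty$,
\begin{equation}\label{main}
\begin{split}
\log Z_N(a,c)&=-I_Q[\sigma_Q]N^2+\frac12N\log N+\Big(\frac{\log(2\pi)}2-1\Big)N\\
&\quad+\frac{6-\chi}{12}\log N+\frac{\log(2\pi)}2+\chi\,\zeta'(-1)+\mathcal F(a,c)+\mathcal E_N .
\end{split}
\end{equation}
\begin{itemize}
\item In the post-critical regime, $\mathcal F(a,c)=\frac1{12}\log\frac c{1+c}$, and for every integer $M\ge1$,
\begin{equation}\label{Epost}
\mathcal E_N=\sum_{k=1}^M\bigg(\frac{B_{2k}}{2k(2k-1)N^{2k-1}}+\frac{B_{2k+2}}{4k(k+1)N^{2k}}\Big(\frac1{(c+1)^{2k}}-\frac1{c^{2k}}\Big)\bigg)+O(N^{-2M-1}).
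\end{equation}
\item In the pre-critical regime, $\mathcal E_N=O(N^{-1})$ and
\[
\mathcal F(a,c)=\Fpre(a,c):=\frac1{24}\log\frac{(1+a^2q^2-2a^2q^4)^4}{(1+a^2q^2)^4(1-q^2)^3(1-a^4q^6)} .
\]
\end{itemize}
\end{thm}

We deduce these from the following sharper statement. Noting that $(1-s)^2-4cs=(\tc-s)(\tc^{-1}-s)$, define the positive decreasing function
\[
\Theta(t):=\int_t^{\tc}\sqrt{(1-s)^2-4cs}\;\frac{ds}s,\qquad 0<t<\tc .
\]

\begin{thm}[\textbf{Refined error terms}]\label{Thm_sharp}
Let $c>0$.
\begin{itemize}
\item[\textup{(i)}] For $0<a<\ac$ and every $N\ge1$,
\[
0\le\log Z_N(0,c)+ca^2N^2-\log Z_N(a,c)\le ca^2N^2e^{-N\Theta(a^2)} .
\]
\item[\textup{(ii)}] For fixed $a_1>\ac$, uniformly in $a\ge a_1$ as $N\to\infty$,
\[
\log Z_N(a,c)=\log\ZG+\Big(\frac34-\Ipre(a,c)\Big)N^2+\Fpre(a,c)+O(a^{-2}N^{-2}).
\]
\end{itemize}
\end{thm}

Part (i) makes the $O(N^{-\infty})$ error of \cite{BSY25} explicit and exponentially small. Part (ii) gives $\mathcal E_N=\frac1{12N}+O(N^{-2})$ in the pre-critical regime.

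\begin{rem}[Sources of the method]
The deformation in $a$, with reference points $a=0$ and $a=\infty$, is taken from \cite{BSY25}. The Painlev\'e V equation is also known. It is due to Tracy and Widom \cite{TW94} for the LUE (see also \cite{FW02}), and to Kanzieper \cite{Kan05} and Dea\~no and Simm \cite{DS22} for Ginibre moments; the last work allows non-integer exponents. Our derivation is a planar version of the ladder operator method \cite{CI97}. Behind the series \eqref{moments} lies a generalised Meixner weight, whose link with Painlev\'e V is studied in \cite{BFV11}.

The LUE equation has been used to compute asymptotics, for example in \cite{LMC20}. Exploiting positivity to control a solution of a Painlev\'e-type equation is an old idea for Freud's recurrence \cite{LQ83}, and barriers are standard in singular perturbation theory \cite{CH84}. What we add is the observation that the $\sigma$-form itself, once solved for the undifferentiated unknown, obeys a comparison principle, together with the a priori inequalities needed to apply it. We have not seen this argument elsewhere.
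\end{rem}

\begin{rem}[Scope]
We do not treat the critical window, the asymptotics of the orthogonal polynomials in \cite{BSY25}, or the elliptic extension in \cite{BYY26}. None of these is part of Theorem~\ref{Thm_main}.
\end{rem}

\subsection*{Organisation of the paper}
Section~\ref{Sec_proof} derives the results above from two propositions. The first is an exact equation, proved in Section~\ref{Sec_ODE}. The second is an estimate for its solution, proved in Section~\ref{Sec_comp}.

\section{Proof of Theorem~\ref{Thm_main}}\label{Sec_proof}

The argument has three steps.
\begin{itemize}
\item We write $\log Z_N$ as an integral of a function $K$ that solves an equation of the form $K=H(t,K',tK''/N)$ (Proposition~\ref{Prop_ODE}).
\item Setting $1/N=0$ leaves a Clairaut equation, which is solved by a Legendre transform $K_0$. This function and its first correction $K_1$ integrate to $\Ipre$ and $\Fpre$ (Lemma~\ref{Lem_int}).
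\item We show that $K$ is close to $K_0+N^{-2}K_1$ (Proposition~\ref{Prop_K}).
\end{itemize}

\subsection{Deformation of the partition function}

Translating every $z_j$ by $a$ in \eqref{ZN} shows that $Z_N(a,c)$ is an even real-analytic function of $a$. Hence
\begin{equation}\label{K}
K(t)\equiv K_N(t):=ct-\frac t{N^2}\frac d{dt}\log Z_N(\sqrt t,c)
\end{equation}
is real-analytic on $[0,\infty)$, and $K(0)=0$. By dominated convergence, $a^{-2cN^2}Z_N(a,c)\to\ZG$ as $a\to\infty$. Integrating \eqref{K} from either end, we get for $a>0$
\begin{align}
\log Z_N(a,c)&=\log Z_N(0,c)+ca^2N^2-N^2\int_0^{a^2}K(t)\,\frac{dt}t\label{from0}\\
&=\log\ZG+cN^2\log a^2+N^2\int_{a^2}^\infty\big(K(t)-ct+c\big)\frac{dt}t ,\label{frominf}
\end{align}
where the last improper integral converges.

For $0\le w\le c$, define
\begin{equation}\label{H}
H(t,w,v):=tw-w(1+2c-2w)+\sqrt{4w^2(c-w)(1+c-w)+v^2}.
\end{equation}

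\begin{prop}[\textbf{Exact differential equation}]\label{Prop_ODE}
For every $N\ge1$ we have $K'(0)=0$, and for $t>0$,
\begin{equation}\label{ODE}
0<K'(t)<c,\qquad K(t)=H\Big(t,K'(t),\frac{tK''(t)}N\Big).
\end{equation}
\end{prop}

In particular $K-ct+c$ is decreasing. Since the integral in \eqref{frominf} converges, it follows that for each fixed $N$,
\begin{equation}\label{bc}
K(t)-ct+c\to0\qquad(t\to\infty).
\end{equation}

\subsection{The limiting equation}\label{Subsec_limit}

The substitution $\lambda=(\sqrt{1+c-w}-\sqrt{c-w})^2$ maps $w\in[0,c]$ increasingly onto $\lambda\in[\tc,1]$, and
\[
w=c-\frac{(1-\lambda)^2}{4\lambda},\qquad\frac{dw}{d\lambda}=\frac{1-\lambda^2}{4\lambda^2},\qquad\sqrt{(c-w)(1+c-w)}=\frac{1-\lambda^2}{4\lambda}.
\]
We abbreviate
\[
m:=1+2c-\lambda,\qquad\rho:=2m-\lambda(1-\lambda^2)=4c+(1-\lambda)^2(2+\lambda).
\]
Both are positive on $[0,1]$. Then $H(t,w,0)=w(t-\lambda)$ and $\partial_wH(t,w,0)=t-T(\lambda)$, where
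\begin{equation}\label{T}
T(\lambda):=\lambda+\frac{4\lambda^2w}{1-\lambda^2}=\frac{2\lambda^2m}{1-\lambda^2},\qquad\frac{T'(\lambda)}{T(\lambda)}=\frac\rho{\lambda m(1-\lambda^2)}>0 .
\end{equation}
Thus $H(t,\cdot,0)$ is strictly concave, and it has a unique maximiser $w_0(t)\in[0,c]$. Put
\[
K_0(t):=\max_{0\le w\le c}H(t,w,0).
\]
Since $T(\tc)=\tc$ and $T(1^-)=\infty$, we have $w_0=0$ for $t\le\tc$. For $t>\tc$, the point $w_0\in(0,c)$ is determined by $T(\lambda)=t$. So $w_0$ is non-decreasing, and $K_0'=w_0$.

From now on, for $t>\tc$, the letter $\lambda$ denotes the root of $T(\lambda)=t$ in $(0,1)$. With $t=a^2$ and $\lambda=a^2q^2$, equation \eqref{q} reads $T(\lambda)=t$, and $\lambda<t$ by \eqref{T}. Hence $q=\sqrt{\lambda/t}$.

For $t>\tc$, we define $K_1$ as the coefficient of $N^{-2}$ in $H(t,K_0',tK_0''/N)$, that is,
\[
K_1(t):=\tfrac12\,\partial_v^2H(t,w_0,0)\,(tw_0')^2=\frac{\lambda\,(tw_0')^2}{w_0(1-\lambda^2)} .
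\]
By \eqref{T} we have $tw_0'=m(1-\lambda^2)^2/(4\lambda\rho)$. Using also $K_0=w_0(t-\lambda)$, we obtain
\begin{equation}\label{K0K1}
K_0-ct+c=\frac{(1-\lambda)(2m-1+\lambda^2)}{4(1+\lambda)},\qquad K_1=\frac{m^2(1-\lambda^2)^3}{16\lambda w_0\rho^2}.
\end{equation}

\begin{lem}[\textbf{Integration of the coefficients}]\label{Lem_int}
For $a>\ac$,
\[
\int_{a^2}^\infty(K_0-ct+c)\frac{dt}t=\frac34-\Ipre(a,c)-c\log a^2,\qquad\int_{a^2}^\infty K_1\frac{dt}t=\Fpre(a,c).
\]
\end{lem}

\begin{proof}
With $a^2=T(\lambda)$ and $a^2q^2=\lambda$, we have
\[
\frac{1+a^2q^2-2a^2q^4}{1+a^2q^2}=\frac{2c}m,\qquad1-q^2=\frac{2w_0}m,\qquad1-a^4q^6=\frac\rho{2m}.
\]
The non-logarithmic terms of $\Ipre$ add up to $\frac34-\frac38(1-\lambda)^2+a^2(1-\lambda)^2(\lambda+3)/(8\lambda^2)$. Therefore
\begin{align*}
\Ipre+c\log a^2&=\frac34-\frac38(1-\lambda)^2+m\Big(\frac1{1+\lambda}-\frac{1+\lambda}4\Big)\\
&\quad-\frac12\log\lambda+(2c+1)\log\frac{2\lambda}{1+\lambda}+c^2\log\frac{2c}m,\\
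\Fpre&=\frac1{24}\log\frac{4c^4}{w_0^3\,\rho}.
\end{align*}
At $\lambda=1$, which corresponds to $a=\infty$, the right-hand sides equal $3/4$ and $0$. It remains to compare derivatives. Substituting $2c=m-1+\lambda$ after differentiating, we find
\[
\frac d{d\lambda}\big(\Ipre+c\log a^2\big)=\frac m{\lambda(1+\lambda)^2}-\frac{1-\lambda}{2\lambda}+\frac{(1-\lambda)^2}{4m}=\frac{(2m-1+\lambda^2)\,\rho}{4\lambda m(1+\lambda)^2}.
\]
Since $d\rho/d\lambda=-3(1-\lambda^2)$ and $\rho-4\lambda^2w_0=2m(1-\lambda^2)$, we also have
\[
\frac{d\Fpre}{d\lambda}=-\frac{1-\lambda^2}8\Big(\frac1{4\lambda^2w_0}-\frac1\rho\Big)=-\frac{m(1-\lambda^2)^2}{16\lambda^2w_0\rho}.
\]
By \eqref{T} and \eqref{K0K1}, these derivatives are $(K_0-ct+c)\,T'/T$ and $-K_1T'/T$, as required.
\end{proof}

\subsection{Asymptotic behaviour of $K$ and conclusion of the proof}

\begin{prop}[\textbf{Estimates for $K$}]\label{Prop_K}
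Let $c>0$.
\begin{itemize}
\item[\textup{(i)}] For $0<t<\tc$ and all $N\ge1$, we have $0\le K(t)\le ct\,e^{-N\Theta(t)}$.
\item[\textup{(ii)}] For each $t_1>\tc$ there is a constant $C$ such that, for all large $N$,
\[
|K(t)-K_0(t)-N^{-2}K_1(t)|\le\frac C{N^4t}\qquad(t\ge t_1).
\]
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Thm_sharp}]
For (i), insert Proposition~\ref{Prop_K}(i) into \eqref{from0} and use that $\Theta$ is decreasing. For (ii), insert Proposition~\ref{Prop_K}(ii) into \eqref{frominf} and apply Lemma~\ref{Lem_int}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main} and Proposition~\ref{Prop_energy}]
At $a=0$ the monomials are orthogonal, so
\[
Z_N(0,c)=N!\prod_{k=0}^{N-1}\frac{\Gamma(k+cN+1)}{N^{k+cN+1}}=N!\,\frac{G(N+cN+1)}{G(cN+1)}\,N^{-(c+\frac12)N^2-\frac N2},
\]
where $G$ is the Barnes function. The case $c=0$ gives $\ZG$. We use the classical expansions \cite[(5.11.1), (5.17.5)]{NIST}
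\begin{align*}
\log N!&\sim\Big(N+\frac12\Big)\log N-N+\frac{\log(2\pi)}2+\sum_{k\ge1}\frac{B_{2k}}{2k(2k-1)N^{2k-1}},\\
\log G(z+1)&\sim\frac{z^2}2\log z-\frac34z^2+\frac z2\log(2\pi)-\frac{\log z}{12}+\zeta'(-1)+\sum_{k\ge1}\frac{B_{2k+2}}{4k(k+1)z^{2k}} .
\end{align*}
They show that $\log Z_N(0,c)$ has the form \eqref{main} with leading term $-\Ipost(0,c)N^2$, with $\chi=0$ and $\mathcal F=\frac1{12}\log\frac c{1+c}$, and with $\mathcal E_N$ as in \eqref{Epost}. They also show that $\log\ZG$ has the form \eqref{main} with leading term $-\frac34N^2$, with $\chi=1$ and $\mathcal F=0$, and with $\mathcal E_N=\frac1{12N}+O(N^{-2})$. Theorem~\ref{Thm_sharp} now yields \eqref{main} with $\Ipost(a,c)$ or $\Ipre(a,c)$ in place of $I_Q[\sigma_Q]$.

To finish, we recall the standard proof that $N^{-2}\log Z_N\to-I_Q[\sigma_Q]$. Write
\[
Z_N=\int_{\C^N}e^{-E_N}\prod_je^{-Q(z_j)}\,dA(z_j),\qquad E_N:=\sum_{j\ne k}\Big(\log\frac1{|z_j-z_k|}+\frac{Q(z_j)+Q(z_k)}2\Big).
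\]
Jensen's inequality for $\sigma_Q^{\otimes N}$ gives $\log Z_N\ge-N(N-1)I_Q[\sigma_Q]-N\int Q\,d\sigma_Q$. Conversely, $\log Z_N\le-\min E_N+O(N)$. The theorem on weighted Fekete points \cite[Theorem III.1.3]{ST97}, applied to the admissible weight $e^{-Q/2}$, states that $\min E_N/(N(N-1))\to I_Q[\sigma_Q]$. This identifies the leading coefficient and proves both results.
\end{proof}

\section{Orthogonal polynomials and the differential equation}\label{Sec_ODE}

In this section we prove Proposition~\ref{Prop_ODE}, with $N$ fixed throughout. Put $\gamma=cN$ and $x=\sqrt{Nt}$. For $f,g\in z^{-1}\C[z]$, let
\[
\langle f,g\rangle:=\int_\C f\,\bar g\,W\,dA,\qquad W(z):=|z|^{2\gamma}e^{-|z-x|^2}.
\]
Let $P_k(z)=z^k-\alpha_kz^{k-1}+\cdots$ be the monic orthogonal polynomials, with $\alpha_0=0$ and $h_k=\langle P_k,P_k\rangle$. Their coefficients are real. The substitution $z_j\mapsto a-z_j/\sqrt N$ in \eqref{ZN} and Andr\'eief's identity show that $Z_N(\sqrt t,c)$ is a $t$-independent multiple of $D_N:=h_0\cdots h_{N-1}$. Set
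\[
d_k:=\alpha_{k+1}-\alpha_k-x,\qquad r:=\frac{h_N}{h_{N-1}},\qquad U:=N+\gamma-r,\qquad J:=x\alpha_N-x^2r .
\]
Then $(z-x)P_k=P_{k+1}+d_kP_k+(\text{lower degree})$.

\subsection{Integration by parts}

\begin{lem}[\textbf{Two algebraic identities}]\label{Lem_alg}
For $x>0$,
\[
xr\,(d_{N-1}+d_N)=J+NU,\qquad x^2r\,d_{N-1}d_N=UJ .
\]
\end{lem}

\begin{proof}
Since $\gamma>0$, we have $\int\bar\partial(f\bar gW)\,dA=0$ for all polynomials $f,g$. This says that
\begin{equation}\label{ibp}
\langle(z-x)f,g\rangle=\langle f,g'+\gamma g/z\rangle .
\end{equation}
Replacing $g$ by $zg$ gives $\langle zf,zg\rangle=\langle f,(L+1+\gamma)g\rangle$, where $L:=z\partial_z+xz$. Hence $L$ is symmetric on polynomials. It raises the degree by one, so $LP_N$ is orthogonal to all polynomials of degree less than $N-1$, and $\langle LP_N,P_{N-1}\rangle=\langle P_N,LP_{N-1}\rangle=xh_N$. From $zP_N'=NP_N+\alpha_NP_{N-1}+(\text{lower degree})$ we then get
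\begin{equation}\label{offdiag}
\langle P_N,LP_N\rangle=(N+x^2+xd_N)h_N,\qquad x^2\langle zP_N,P_{N-1}\rangle=-Jh_{N-1}.
\end{equation}

Take $f=P_{N-1}$ and $g=LP_N$ in \eqref{ibp}. Here $g'+\gamma g/z=(1+\gamma+z\partial_z)(P_N'+xP_N)$, so
\[
(N+x^2+xd_N+xd_{N-1})\,h_N=\big(N(N+\gamma)+x\alpha_N\big)h_{N-1}.
\]
This is the first identity.

Next take $f=P_j$ and $g=P_k$ with $j,k\in\{N-1,N\}$, and put $\mu_j:=\gamma\langle P_j,1/z\rangle$. The function $P_k'+\gamma P_k/z$ is the sum of $\gamma P_k(0)/z$ and a polynomial of degree less than $k$. That polynomial contributes to \eqref{ibp} only for $(j,k)=(N-1,N)$, where it contributes $(N+\gamma)h_{N-1}$. Using \eqref{offdiag}, we arrive at
\begin{equation}\label{rankone}
\begin{pmatrix}\mu_{N-1}P_{N-1}(0)&\mu_{N-1}P_N(0)\\ \mu_NP_{N-1}(0)&\mu_NP_N(0)\end{pmatrix}
=\begin{pmatrix}d_{N-1}h_{N-1}&-Uh_{N-1}\\-Jh_{N-1}/x^2&d_Nh_N\end{pmatrix}.
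\end{equation}
The matrix on the left has determinant zero, which is the second identity.
\end{proof}

We now differentiate in $x$, using $\partial_xW=(z+\bar z-2x)W$. First, $\partial_xh_k=2d_kh_k$, and so $\partial_x\log D_N=2(\alpha_N-Nx)$. Second, differentiating $\langle P_N,P_{N-1}\rangle=0$ and using \eqref{offdiag} gives $\partial_x\alpha_N=r-J/x^2$, that is, $\partial_x(x\alpha_N)=2xr$. Since $t\partial_t=\frac x2\partial_x$, the definition \eqref{K} yields successively
\begin{equation}\label{dict}
N^2K=(N+\gamma)x^2-x\alpha_N,\qquad NK'=U,\qquad NtK''=xr\,(d_{N-1}-d_N).
\end{equation}
Lemma~\ref{Lem_alg} therefore gives
\[
(NtK'')^2=(J+NU)^2-4rUJ .
\]
Write $w=K'$. By \eqref{dict}, we have $U=Nw$, $r=N(1+c-w)$ and $J=N^2(tw-K)$. After division by $N^4$, the last display rearranges to
\begin{equation}\label{sigma}
\big(K-tw+w(1+2c-2w)\big)^2=4w^2(c-w)(1+c-w)+(tK''/N)^2 .
\end{equation}
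This is the $\sigma$-form of Painlev\'e V for $\sigma(\tau)=-N^2K(\tau/N)$.

\subsection{Positivity}

\begin{lem}[\textbf{Range of the slope}]\label{Lem_pos}
We have $K'(0)=0$, and $0<K'(t)<c$ for $t>0$.
\end{lem}

\begin{proof}
At $x=0$ we have $h_k=\Gamma(k+\gamma+1)$, so $U=0$ and $K'(0)=0$.

Let $x>0$ and $\nu_{j,k}:=\langle z^j,z^k\rangle$. In the following determinants, $0\le j,k\le N-1$. The determinantal formula for orthogonal polynomials gives
\[
P_N(0)=(-1)^N\frac{\det[\nu_{j+1,k}]}{D_N},\qquad\mu_{N-1}=(-1)^{N-1}\gamma\,\frac{\det[\nu_{j,k-1}]}{D_{N-1}} ,
\]
where $D_0=1$. By \eqref{rankone}, $U=\gamma\det[\nu_{j+1,k}]\det[\nu_{j,k-1}]/D_N^2$. Expanding $e^{xz+x\bar z}$ in the weight, we get
\begin{equation}\label{moments}
\nu_{j,k}=e^{-x^2}\sum_{l\ge0}\Gamma(l+\gamma+1)\,\frac{x^{l-j}}{(l-j)!}\,\frac{x^{l-k}}{(l-k)!}\qquad(j\ge0,\ k\ge-1),
\end{equation}
with $1/n!=0$ for $n<0$. For integers $s$ and $l_0<\dots<l_{N-1}$, Vandermonde's formula gives
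\[
\det\Big[\frac1{(l_j-s-k)!}\Big]=\prod_{j<k}(l_k-l_j)\prod_j\frac1{(l_j-s)!}\ge0 ,
\]
with strict inequality if $l_0\ge s$. By the Cauchy--Binet formula, both determinants in the formula for $U$ are positive. Hence $K'>0$.

For the upper bound, let $a$ be complex and $t=|a|^2$. Let $X=\sum_j(z_j-a)^{-1}$, and let $\mathbb E$ denote expectation in the Coulomb gas \eqref{ZN}. Then
\[
N^2(c-K')=\partial_a\bar\partial_a\log Z_N=\gamma^2\big(\mathbb E|X|^2-|\mathbb EX|^2\big)>0 .
\]
The first equality is \eqref{K}. The second comes from differentiating $\prod_j|z_j-a|^{2\gamma}$ under the integral sign. This is legitimate because, for $\gamma>0$, the first and second derivatives of $|z|^{2\gamma}$ are locally integrable and agree with its distributional derivatives. The resulting integrals are continuous in $a$, so the equality holds at every point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_ODE}]
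Only the sign of the square root remains to be determined. By Lemma~\ref{Lem_pos}, the right-hand side of \eqref{sigma} is positive for all $t>0$. Hence $K+w(1-t+2(c-w))$, the quantity squared on the left, never vanishes there. It is positive for $t\le1$, because $K>0$. So it is positive for all $t>0$.
\end{proof}

\section{Comparison principle and fine asymptotic behaviour}\label{Sec_comp}

In this section we prove Proposition~\ref{Prop_K}. Write $\eps=1/N$. The only facts about $K$ that we use are $K(0)=0$, Proposition~\ref{Prop_ODE} and \eqref{bc}. The key point is that $H(t,w,v)$ increases with $v$ for $v\ge0$, so we first show that $K''\ge0$.

\begin{lem}[\textbf{Convexity and the leading order}]\label{Lem_convex}
For $t>0$ we have $K''\ge0$ and $K_0\le K\le K_0+\eps tK''$. Moreover, $K(t)\to K_0(t)$ as $N\to\infty$.
\end{lem}

\begin{proof}
Let $\omega\in(0,c)$. The function $K(t)-\omega t$ has negative slope at $0$, and it tends to $+\infty$ by \eqref{bc}. So it attains its minimum at some $s>0$, where $K'(s)=\omega$. By \eqref{ODE},
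\[
K(t)-\omega t\ge K(s)-\omega s\ge H(s,\omega,0)-\omega s=H(t,\omega,0)-\omega t .
\]
Taking the supremum over $\omega$ gives $K\ge K_0$.

If $K''(s)=0$ at some $s>0$, then $K_0(s)\le K(s)=H(s,K'(s),0)$, which forces $K'(s)=w_0(s)$. Now suppose that $(s_1,s_2)$ is a maximal interval on which $K''<0$. We have $s_1>0$, because $K'(0)=0$ and $K'>0$. We have $s_2<\infty$, because otherwise $K'$ would stay below a constant smaller than $c$ on $(s_1,\infty)$, contrary to \eqref{bc}. Hence
\[
w_0(s_1)=K'(s_1)>K'(s_2)=w_0(s_2).
\]
This is impossible, since $w_0$ is non-decreasing. Thus $K''\ge0$.

Finally, $K\le H(t,K',0)+\eps tK''\le K_0+\eps tK''$. It follows that
\[
0\le\int_0^\infty(K-K_0)\,\frac{dt}t\le c\eps .
\]
As $K-K_0$ is non-negative and $c$-Lipschitz, it tends to zero pointwise.
\end{proof}

\subsection{Post-critical case}

\begin{proof}[Proof of Proposition~\ref{Prop_K}\textup{(i)}]
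Let $0<t<\tc$, and put $w=K'$ and $p=c-w\in(0,c)$. Since $K\ge0$ and $\tc<1$, equation \eqref{ODE} gives
\[
\sqrt{4w^2p(1+p)+(\eps tw')^2}\ge w(1-t+2p)>0 .
\]
Squaring, we get $(\eps tw'/w)^2\ge(1-t)^2-4pt\ge(1-t)^2-4ct$. Since $w'\ge0$, this means $(\log w)'\ge-N\Theta'$. Integrate from $t$ to $\tc$ and use $w(\tc)<c$ to obtain $w(t)\le ce^{-N\Theta(t)}$. By convexity, $K(t)\le tw(t)$.
\end{proof}

\subsection{Pre-critical case}

Fix $t_0$ with $\tc<t_0<t_1$. For a $C^2$ function $Y$ on $[t_0,\infty)$, write
\[
H[Y](t):=H\big(t,Y'(t),\eps tY''(t)\big),\qquad\|Y\|_t:=t^2|Y'(t)|+t^3|Y''(t)| .
\]

\begin{lem}[\textbf{Comparison principle}]\label{Lem_comp}
Suppose that $0<Y'<c$ and $Y''\ge0$ on $[t_0,\infty)$, and that $K-Y\to0$ at infinity. If $Y\ge H[Y]$ and $Y(t_0)\ge K(t_0)$, then $Y\ge K$ on $[t_0,\infty)$. The same holds with these last three inequalities reversed.
\end{lem}

\begin{proof}
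If the first assertion fails, then $K-Y$ has a positive maximum at an interior point. At that point $K'=Y'$ and $0\le K''\le Y''$. Hence $K=H[K]\le H[Y]\le Y$ there, a contradiction. For the second assertion, argue at a negative minimum, where $K''\ge Y''\ge0$.
\end{proof}

Since $w_0$ maximises $H(t,\cdot,0)$, a perturbation of $K_0$ changes $H[K_0]$ only to second order. The next lemma makes this uniform up to $t=\infty$.

\begin{lem}[\textbf{Stability}]\label{Lem_stab}
On $[t_0,\infty)$, the quantities $t(K_0-ct+c)$, $tK_1$ and $\|K_1\|_t$ are bounded. Moreover, there are $\delta,C>0$, depending only on $c$ and $t_0$, with the following property. If $\eps\le\delta$ and $\|\varphi\|_t\le\delta$, then $Y=K_0+\varphi$ satisfies, at the point $t$, the inequalities $0<Y'<c$, $Y''>0$ and
\[
\big|H[Y]-K_0-\eps^2K_1\big|\le\frac Ct\big(\|\varphi\|_t^2+\eps^4\big).
\]
\end{lem}

\begin{proof}
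Put $u=1/t$. By \eqref{T}, the derivative of $1/T(\lambda)$ is $-\rho/(2\lambda^3m^2)$, which does not vanish on $(0,1]$. So $\lambda$ is a smooth function of $u$ on the compact interval $[0,1/t_0]$. On this interval the functions
\[
w_0,\qquad\xi_0:=t^2(c-w_0)=\frac{\lambda^3m^2}{(1+\lambda)^2},\qquad y_0:=t^3w_0'=\frac{\lambda^3m^3}\rho
\]
are smooth and positive. By \eqref{K0K1}, $K_0-ct+c$ and $K_1$ are smooth in $u$ and vanish at $u=0$. This proves the first assertion.

Write $Y'=c-u^2\xi$ and $tY''=u^2y$, so that $\xi=\xi_0-t^2\varphi'$ and $y=y_0+t^3\varphi''$. For small $\delta$, it follows that $0<Y'<c$ and $Y''>0$. Substitution in \eqref{H} gives $H[Y]=ct-c+u\,\Phi(u,\xi,\eps^2y^2)$, where
\[
\Phi(u,\xi,s):=-\xi+u\xi(1-2c+2u^2\xi)+\sqrt{4\xi(c-u^2\xi)^2(1+u^2\xi)+u^2s}.
\]
The function $\Phi$ is smooth near the compact arc $\{(u,\xi_0(u),0):0\le u\le1/t_0\}$. At points of the arc with $u>0$, the definitions of $K_0$, $w_0$ and $K_1$ say that
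\[
ct-c+u\Phi=K_0,\qquad\partial_\xi\Phi=0,\qquad uy_0^2\,\partial_s\Phi=K_1 .
\]
Taylor's formula in $(\xi,s)$ now gives, uniformly in $u$,
\[
H[Y]=K_0+\eps^2K_1+u\,O\big((\xi-\xi_0)^2+\eps^2|y^2-y_0^2|+\eps^4\big).
\]
Both $|\xi-\xi_0|$ and $|y^2-y_0^2|$ are $O(\|\varphi\|_t)$, and $\eps^2\|\varphi\|_t\le\eps^4+\|\varphi\|_t^2$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_K}\textup{(ii)}]
Let $b(t):=\max(t_1-t,0)^4$. This function is $C^2$, and $\|b\|_t=O(\sqrt{b(t)})$ on $[t_0,\infty)$. For constants $\Lambda,\eta>0$ to be chosen, define
\[
\psi:=\frac{\Lambda\eps^4}t+\eta b,\qquad Y_\pm:=K_0+\eps^2K_1\pm\psi .
\]
As long as $\Lambda\eps^2\le1$, we have $\|\eps^2K_1\pm\psi\|_t\le C_1(\eps^2+\eta\sqrt b)$. If $\eps$ and $\eta$ are small, Lemma~\ref{Lem_stab} therefore applies on all of $[t_0,\infty)$ and gives
\[
\big|H[Y_\pm]-K_0-\eps^2K_1\big|\le\frac{C_2}t\,(\eps^4+\eta^2b).
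\]
Here $C_1$ and $C_2$ do not depend on $\Lambda$, $\eta$ or $\eps$. Choose $\Lambda=C_2$, and fix a small $\eta$ with $C_2\eta\le t_0$. Then the right-hand side is at most $\psi$. Hence, for all large $N$,
\[
Y_+\ge H[Y_+],\qquad Y_-\le H[Y_-].
\]

It remains to check the boundary conditions. At infinity, $K-Y_\pm\to0$ by \eqref{bc} and Lemma~\ref{Lem_stab}. At $t_0$, we have $\psi(t_0)\ge\eta(t_1-t_0)^4$, a positive number independent of $N$, whereas $K(t_0)\to K_0(t_0)$ by Lemma~\ref{Lem_convex}. So $Y_-(t_0)\le K(t_0)\le Y_+(t_0)$ for large $N$.

Lemma~\ref{Lem_comp} now gives $Y_-\le K\le Y_+$ on $[t_0,\infty)$. For $t\ge t_1$ we have $\psi=\Lambda\eps^4/t$, which is the asserted bound.
\end{proof}

\end{document}
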